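\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\circ}
\newcommand{\op}{\oplus}
\newcommand{\la}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\bepf}{\noindent\textit{Proof.-} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Lie bialgebroid contractions:\\ short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main result of Cari\~nena, Grabowski and Marmo on Lie
bialgebroid-Nijenhuis structures has two parts: a classification of these
structures, and the assertion that each of them contracts a Lie bialgebroid
to a Lie bialgebroid. The classification is derived here, in full
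generality, from one polarization identity. The assertion is false as
stated, already for constant tensors on the plane. The same identity gives a
necessary and sufficient condition for its conclusion, and shows that the
condition always holds for the standard Courant bracket.

\bigskip\noindent
\textit{\textbf{MSC 2020:} Primary 53D17; Secondary 17A32, 17B62, 53D18.}

\medskip\noindent
\textit{\textbf{Key words:} Nijenhuis torsion, contraction, Lie bialgebroid,
Courant algebroid, Poisson-Nijenhuis structure.}
\end{abstract}

\section{Introduction}
This note concerns the paper \cite{CGM} of J.~F.~Cari\~nena, J.~Grabowski and
G.~Marmo. Given a bilinear operation $\s$ on sections of a vector bundle $A$
over $M$, every endomorphism $N$ of $A$ has a \textit{contracted product} and
a \textit{Nijenhuis torsion},
$$u\s_Nv=Nu\s v+u\s Nv-N(u\s v),\qquad T_N(u,v)=Nu\s Nv-N(u\s_Nv).$$
The case of interest is the double $A=E\op E^*$ of a Lie bialgebroid. There
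$N$ is called a \textit{Lie bialgebroid-Nijenhuis structure} if $N+N^*$ is a
constant multiple of the identity, both summands are closed under $\s_N$, and
$T_N$ vanishes on each of them.

The main result of \cite{CGM} has two parts. One is the classification of
these structures \cite[Theorems 9 and 10]{CGM}, which for $\sT M\op\sT^*M$
yields the presymplectic-Nijenhuis and Poisson-Nijenhuis structures of
\cite{MM,KSM}. We prove it at full strength in Theorems \ref{class} and
\ref{stand}. The other, \cite[Theorem 7]{CGM}, asserts that the contracted
brackets on $E$ and $E^*$ always form a Lie bialgebroid. \textit{This part
cannot be proved as stated, because it is false} (Example 1). Under the same
hypotheses, Theorem \ref{contr} determines exactly when its conclusion holds.
The obstruction depends only on the square of the skew-symmetric part of $N$,
and it vanishes for the standard Courant bracket.

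The method is to contract twice and to compare the outcome with a single
contraction. For two blocks of $N$ this comparison gives the equations of the
classification in their final form, so the expansion and regrouping of the
torsion used in \cite{CGM} are not needed. For $N$ taken twice it gives the
obstruction, with no computation of mixed brackets between $E$ and $E^*$.

The identities behind the method are known. The expression of $T_N$ by a
double contraction appears in \cite{Gr}, and its polarization in
\cite{ALN,AN}. Our proof of the cocycle criterion (Theorem \ref{coc}) is the
argument of J.~Grabowski \cite{Gr} and Y.~Kosmann-Schwarzbach \cite{KS2}, with
composition of multilinear maps (cf.\ \cite{Ba}) in place of the Poisson
bracket of a graded manifold. The closest later treatments of tensors on
doubles are \cite{KS2,AN}. They use that Poisson bracket, and their
characterizations by vanishing torsion assume a tensor with scalar square. We
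need neither. Corollary \ref{good} includes the theorem of \cite{KS1} that a
Poisson-Nijenhuis manifold has a Lie bialgebroid, of which other proofs are in
\cite{KSR,Dr}. We know of no earlier record of the counterexamples or of the
criterion in Theorem \ref{contr}. No result of \cite{CGM} is used below.

\section{Contractions of Leibniz products}
For a $k$-linear operation $b$ on a real vector space and a linear map $S$, put
$$b_S(u_1,\dots,u_k)=\sum_ib(u_1,\dots,Su_i,\dots,u_k)-Sb(u_1,\dots,u_k).$$
We write $m(u,v)=u\s v$, so that $m_N$ is the contracted product.

\begin{lem} For all linear maps $R,S$,
\begin{equation}\label{pol}
T_{R+S}=T_R+T_S+(m_R)_S-m_{RS}.
\end{equation}
In particular, $T_{N+cI}=T_N$ for $c\in\R$, and
\begin{equation}\label{twice}
(m_N)_N=m_{N^2}+2T_N.
\end{equation}
\end{lem}
\bepf By the definitions, both $T_{R+S}-T_R-T_S$ and $(m_R)_S-m_{RS}$ send
$(u,v)$ to
\begin{multline*}
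Ru\s Sv+Su\s Rv-R(Su\s v+u\s Sv)\\-S(Ru\s v+u\s Rv)+(RS+SR)(u\s v).
\end{multline*}
The particular cases are $(R,S)=(N,cI)$, with $T_{cI}=0$, and $(R,S)=(N,N)$,
with $T_{2N}=4T_N$. \epf

For bilinear operations $b,c$ put
$$(b*c)(u,v,w)=b(c(u,v),w)-b(u,c(v,w))+b(v,c(u,w))$$
and $\{b,c\}=b*c+c*b$.

\medskip\noindent
\textbf{Definition 1.} The product $m$ is \textit{Leibniz} if it satisfies the
Jacobi identity $m*m=0$. The \textit{coboundary} of $b$ is then
$\delta b=-\{m,b\}$, and $N$ is \textit{weak Nijenhuis} if $\delta T_N=0$.

\medskip
In $b_S*c+b*c_S$ the terms in which $S$ acts on the value of $c$ cancel. Thus
contraction is a derivation:
\begin{equation}\label{der}
(b*c)_S=b_S*c+b*c_S.
\end{equation}
This gives at once the criterion \cite[Theorem 1]{CGM}.

\begin{theo}\label{coc} If $m$ is Leibniz, then for all $S$ and $N$
$$\delta m_S=0,\qquad m_N*m_N=\delta T_N.$$
\end{theo}
\bepf Contracting $m*m=0$ by $S$ gives $\{m,m_S\}=0$. Contracting
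$\{m,m_N\}=0$ by $N$ gives $2\,m_N*m_N=\delta((m_N)_N)$, which is
$2\,\delta T_N$ by (\ref{twice}). \epf

\section{Contractions of pre-Courant products. Dirac structures}
Let $A$ carry a nondegenerate symmetric pairing $\la\cdot,\cdot\ran$, and let
$N^*$ denote the adjoint of $N$.

\medskip\noindent
\textbf{Definition 2.} A bilinear operation $b$ on $\Sec(A)$ is a
\textit{pre-Courant product} if, for some bundle map $r:A\to\sT M$ (the
\textit{anchor}),
\begin{equation}\label{pre}
r(u)\la v,w\ran=\la b(u,v),w\ran+\la b(u,w),v\ran=\la b(v,w)+b(w,v),u\ran.
\end{equation}
If $b$ is also Leibniz, then $A$ is a \textit{Courant algebroid}. A tensor $N$
is \textit{paired} if $N+N^*=\lambda I$ with $\lambda\in\R$, and \textit{skew}
if $N+N^*=0$.

\medskip
Pre-Courant products form a vector space. The first equality in (\ref{pre})
implies
\begin{equation}\label{anch}
b(u,fv)=fb(u,v)+r(u)(f)v,
\end{equation}
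and the last expression shows that $b$ is skew-symmetric on sections of any
isotropic subbundle.

\begin{lem}\label{paired} If $b$ is pre-Courant with anchor $r$ and $N$ is
paired, then $b_N$ is pre-Courant with anchor $rN$.
\end{lem}
\bepf Since $b_I=b$, we may take $N$ skew. Then $\la b_N(u,v),w\ran$ is the sum
of the values of $\la b(\cdot,\cdot),\cdot\ran$ at $(Nu,v,w)$, $(u,Nv,w)$ and
$(u,v,Nw)$. Add the identities (\ref{pre}) for these three triples. The
left-hand sides sum to $r(Nu)\la v,w\ran$. \epf

\begin{lem}\label{uniq} If $A=L_1\op L_2$ with $L_1,L_2$ isotropic, then a
pre-Courant product is determined by its restrictions to
$\Sec(L_1)\times\Sec(L_1)$ and $\Sec(L_2)\times\Sec(L_2)$.
\end{lem}
\bepf Suppose both restrictions of $b$ vanish. Then $r=0$ by (\ref{anch}), so
$\la b(u,v),w\ran$ is totally skew-symmetric by (\ref{pre}). Of three
arguments taken from $L_1$ or $L_2$, two lie in the same summand. Hence $b=0$.
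\epf

\noindent
\textbf{Definition 3.} Let $(A,\s)$ be a Courant algebroid with anchor $\rho$.
Let $L$ be a \textit{Dirac structure}, by which we mean a subbundle with
$L^\perp=L$ whose sections are closed under $\s$. A tensor $N$ is
\textit{outer Nijenhuis} for $L$ if $X\s_NY\in\Sec(L)$ and $T_N(X,Y)=0$ for
all $X,Y\in\Sec(L)$.

\medskip
The next lemma is an invariant form of the remark following
\cite[Theorem 9]{CGM}.

\begin{lem}\label{square} If $\rho$ is nonzero on a dense subset of $M$ and a
skew tensor $N$ is outer Nijenhuis for $L$, then $N^2L\subset L$.
\end{lem}
\bepf For $X\in\Sec(L)$ we have $X\s_NX=0$ by Lemma \ref{paired}, so
$NX\s NX=T_N(X,X)=0$. By (\ref{pre}), $\rho(u)\la NX,NX\ran=0$ for all $u$.
Replacing $X$ by $fX$ gives $\rho(u)(f^2)\,\la NX,NX\ran=0$ for all $f$. So
$\la N^2X,X\ran=-\la NX,NX\ran$ vanishes wherever $\rho\ne0$, hence
everywhere. As $N^2$ is symmetric, $N^2L\subset L^\perp=L$. \epf

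\section{Contractions of Lie bialgebroids and their classification}
Let $E$ and $E^*$ be Lie algebroids with anchors $a,a_*$ and differentials
$d,d_*$. Throughout, $X,Y\in\Sec(E)$ and $\xi,\eta\in\Sec(E^*)$. Equip
$A=E\op E^*$ with the pairing $\la X+\xi,Y+\eta\ran=\xi(Y)+\eta(X)$. The
\textit{double} of the two brackets is the product $m=\mu+\gamma$ with anchor
$\rho=a+a_*$, where
\begin{align*}
\mu(X+\xi,Y+\eta)&=[X,Y]+\Ll_X\eta-i_Yd\xi,\\
\gamma(X+\xi,Y+\eta)&=[\xi,\eta]+\Ll_\xi Y-i_\eta d_*X.
\end{align*}
As in \cite{CGM}, we use the standard description of the Lie bialgebroids of
\cite{MX}: \textit{the pair $(E,E^*)$ is a Lie bialgebroid if and only if its
double is a Courant algebroid} \cite{LWX,Ro}. A Lie algebroid and the zero
structure on its dual always form a Lie bialgebroid, called \textit{trivial}.
So $\mu$ and $\gamma$ are Courant products, and $m$ is pre-Courant for any
pair of Lie algebroids.

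\medskip\noindent
\textbf{Definition 4.} A \textit{Lie bialgebroid-Nijenhuis structure}
$(E,E^*,N)$ consists of a Lie bialgebroid and a paired tensor on its double
which is outer Nijenhuis for $E$ and for $E^*$.

\medskip
Theorem 7 of \cite{CGM} claims that for every such structure the restrictions
of $\s_N$ form a Lie bialgebroid with double $\s_N$, and that $N$ is weak
Nijenhuis. Its proof infers the compatibility of the two brackets from
(\ref{pre}). As we have just seen, (\ref{pre}) holds for incompatible brackets
as well.

\medskip\noindent
\textbf{Example 1.} Take the Lie bialgebroid $(\sT M,\sT^*M)$ of the Poisson
tensor $\partial_x\wedge\partial_y$ on $M=\R^2$ \cite{MX}. Here
$a_*(dx)=\partial_y$, $a_*(dy)=-\partial_x$ and $[dx,dy]=0$. Define a skew
tensor by
$$N\partial_x=\partial_x,\qquad N\,dx=-dx,\qquad N\partial_y=N\,dy=0.$$
It preserves both summands. On each of them it is constant in a commuting
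frame, so its torsion, which is a tensor there, vanishes. Thus $N$ is a Lie
bialgebroid-Nijenhuis structure.

For $u=\partial_x+y\,dx$ we have $\la u,u\ran=2y$. Lemma \ref{paired} gives
$\la u\s_Nu,v\ran=\rho(Nv)(y)$ for all $v$, that is, $u\s_Nu=-\partial_x$.
Therefore
$$(m_N*m_N)(u,u,x\partial_x)=(u\s_Nu)\s_N(x\partial_x)=-\partial_x\ne0.$$
So $\s_N$ is not Leibniz and $N$ is not weak Nijenhuis. By part (a) of the next
theorem, the contracted pair is not a Lie bialgebroid.

\begin{theo}\label{contr} Let $(E,E^*,N)$ be a Lie bialgebroid-Nijenhuis
structure with $N+N^*=\lambda I$, and put $Q=(N-\frac\lambda2I)^2$.
\begin{description}
\item{(a)} The restrictions of $\s_N$ to $E$ and $E^*$ are Lie algebroid
brackets, and $\s_N$ is their double. They form a Lie bialgebroid if and only
if $\delta T_N=0$.
\item{(b)} Exactly one pre-Courant product $q$ agrees with $\s_Q$ on $E$ and
on $E^*$, and $\delta T_N=\frac12\delta q$.
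\item{(c)} Suppose that $Q$ preserves $E$ and $E^*$, which is automatic if
$\rho$ is nonzero on a dense set. Put $K=Q|_E$ and $R=K\op(-{}^tK)$. Then
$$\delta T_N=-\{\mu_R,\gamma\}.$$
\end{description}
\end{theo}
\bepf (a) The product $m_N$ is pre-Courant by Lemma \ref{paired}, so it is
skew-symmetric on $E$ and satisfies (\ref{anch}). Every term of
$\delta T_N=m_N*m_N$ vanishes on three sections of $E$. Hence $E$ is a Lie
algebroid under $\s_N$, and likewise $E^*$. Their double is $m_N$ by Lemma
\ref{uniq}, and it is Leibniz if and only if $\delta T_N=0$.

\smallskip\noindent
(b) Subtracting $\frac\lambda2I$ from $N$ changes neither $T_N$ nor the
hypotheses, so let $N$ be skew. By Lemma \ref{paired} and (\ref{twice}),
$$q=(m_N)_N=m_Q+2T_N$$
is pre-Courant and agrees with $m_Q$ on both summands. It is unique by Lemma
\ref{uniq}, and $\delta q=2\,\delta T_N$ because $\delta m_Q=0$.

\smallskip\noindent
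(c) The claim about $\rho$ is Lemma \ref{square}. Since $Q$ is symmetric,
$Q=K\op{}^tK$. Since $R$ is skew, $\mu_R-\gamma_R$ is pre-Courant. It restricts
to $[\cdot,\cdot]_K$ on $E$ and to $[\cdot,\cdot]_{{}^tK}$ on $E^*$, so it
equals $q$. The products $\mu$, $\gamma$ and $\mu+\gamma$ are Leibniz, so
$\mu*\mu=\gamma*\gamma=\{\mu,\gamma\}=0$. Contracting these identities by $R$
gives $\{\mu,\mu_R\}=\{\gamma,\gamma_R\}=0$ and
$\{\mu,\gamma_R\}=-\{\mu_R,\gamma\}$. Thus
$\delta q=-\{\mu+\gamma,\mu_R-\gamma_R\}=-2\{\mu_R,\gamma\}$. \epf

\begin{cor}\label{good} All conclusions of \cite[Theorem 7]{CGM} hold in each
of the following cases:
\begin{description}
\item{(i)} $\gamma=0$ and $Q$ preserves $E$ and $E^*$. This covers every Lie
bialgebroid-Nijenhuis structure on the trivial Lie bialgebroid
$(\sT M,\sT^*M)$.
\item{(ii)} $Q=cI$ with $c\in\R$ (cf.\ \cite{KS2}).
\end{description}
\end{cor}
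\bepf Case (i) follows from (c). In case (ii), $q=cm$ and $\delta m=0$. \epf

\noindent
\textbf{Remark.} Suppose in (c) that $K$ is a Nijenhuis tensor on $E$. By Lemma
\ref{uniq}, $\mu_R$ is then the double of the Lie algebroid bracket
$[\cdot,\cdot]_K$ and the zero bracket, so
$(\mu_R+\gamma)*(\mu_R+\gamma)=\{\mu_R,\gamma\}$. Contracting both brackets by
$N$ therefore gives a Lie bialgebroid exactly when contracting the bracket of
$E$ alone by $K$ does.

\medskip
We turn to the classification. Write
\begin{equation}\label{mat}
N=\begin{pmatrix}N_E&\Lambda\\ \Omega&N_{E^*}\end{pmatrix},
\end{equation}
and regard a map defined on one summand as an endomorphism of $A$ vanishing on
the other. For any bundle map $C:E\to E^*$, the components of $X\s_CY$ in $E$
and in $E^*$ are
\begin{align*}
[X,Y]^C&=\Ll_{CX}Y-i_{CY}d_*X,\\
dC(X,Y,\cdot)&=\Ll_X(CY)-i_Yd(CX)-C[X,Y].
\end{align*}
These formulas define their left-hand sides. If $C$ is skew-symmetric, Cartan's
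formula shows that $dC$ is the differential of the 2-form $\la CX,Y\ran$. For
$B:E^*\to E$ we define $[\xi,\eta]^B$ and $d_*B$ by exchanging the summands.

\begin{theo}[{\cite[Theorem 9]{CGM}}]\label{class} For any Lie bialgebroid
$(E,E^*)$, the tensor (\ref{mat}) is a Lie bialgebroid-Nijenhuis structure if
and only if
\begin{enumerate}
\item $N_E+{}^tN_{E^*}=\lambda I_E$ with $\lambda\in\R$;
\item $\Omega$ and $\Lambda$ are skew-symmetric, $d\Omega=0$ and
$d_*\Lambda=0$;
\item for all $X,Y,\xi,\eta$,
\begin{align}
T_{N_E}(X,Y)+[X,Y]^\Omega_{N_E}-[X,Y]^{\Omega N_E}&=0,\label{e1}\\
[\Omega X,\Omega Y]-\Omega[X,Y]^\Omega-d(\Omega N_E)(X,Y,\cdot)&=0,\label{e2}\\
T_{N_{E^*}}(\xi,\eta)+[\xi,\eta]^\Lambda_{N_{E^*}}
-[\xi,\eta]^{\Lambda N_{E^*}}&=0,\label{e3}\\
[\Lambda\xi,\Lambda\eta]-\Lambda[\xi,\eta]^\Lambda
-d_*(\Lambda N_{E^*})(\xi,\eta,\cdot)&=0.\label{e4}
\end{align}
\end{enumerate}
\end{theo}
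\bepf Read block by block, $N+N^*=\lambda I$ is condition 1 together with the
skew-symmetry of $\Omega$ and $\Lambda$. On $E$ we have $N=N_E+\Omega$, so the
$E^*$-component of $X\s_NY$ is $d\Omega(X,Y,\cdot)$. Hence $E$ is closed under
$\s_N$ if and only if $d\Omega=0$.

In that case $m_\Omega=[\cdot,\cdot]^\Omega$ on $E$, and $T_N(X,Y)$ involves
$N$ only through its restriction to $E$. So (\ref{pol}), with $R=\Omega$ and
$S=N_E$, gives on $E$
$$T_N=\underbrace{T_{N_E}+[\cdot,\cdot]^\Omega_{N_E}}_{\text{values in }E}
+\underbrace{T_\Omega}_{\text{values in }E^*}-\;m_{\Omega N_E}.$$
The two components of this expression are the left-hand sides of (\ref{e1})
and (\ref{e2}). Exchanging $E$ and $E^*$ gives the remaining conditions. \epf

Let $N_0$ be a Nijenhuis tensor on $\sT M$. Following \cite{MM,KSM}, a 2-form
$\Omega$ forms with it a \textit{presymplectic-Nijenhuis structure} if
$$d\Omega=0,\qquad\Omega N_0={}^tN_0\Omega,\qquad d(\Omega N_0)=0,$$
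and a Poisson tensor $\Lambda$ forms with it a \textit{Poisson-Nijenhuis
structure} if
$$N_0\Lambda=\Lambda\,{}^tN_0,\qquad
[\xi,\eta]^\Lambda_{{}^tN_0}=[\xi,\eta]^{N_0\Lambda}.$$

\begin{theo}[{\cite[Theorem 10]{CGM}}]\label{stand} A tensor $N$ on the double
of the trivial Lie bialgebroid $(\sT M,\sT^*M)$ is a Lie bialgebroid-Nijenhuis
structure if and only if
$$N=\frac\lambda2I+\begin{pmatrix}N_0&\Lambda\\ \Omega&-{}^tN_0\end{pmatrix},$$
where $\lambda\in\R$, $N_0$ is Nijenhuis, $(N_0,\Omega)$ is
presymplectic-Nijenhuis and $(N_0,\Lambda)$ is Poisson-Nijenhuis.
\end{theo}
\bepf The paired tensors are those of this form with $\Omega$ and $\Lambda$
skew-symmetric, and we may take $\lambda=0$. If $N$ is outer Nijenhuis for both
summands, Lemma \ref{square} says that the off-diagonal blocks
$\Omega N_0-{}^tN_0\Omega$ and $N_0\Lambda-\Lambda\,{}^tN_0$ of $N^2$ vanish.
So we may assume this in both directions. Since the structure on $\sT^*M$ is
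zero, the conditions of Theorem \ref{class} become $d\Omega=0$ and
\begin{gather*}
T_{N_0}=0,\qquad d(\Omega N_0)=0,\\
[\xi,\eta]^\Lambda_{{}^tN_0}=[\xi,\eta]^{N_0\Lambda},\qquad
[\Lambda\xi,\Lambda\eta]=\Lambda[\xi,\eta]^\Lambda.
\end{gather*}
The last equation is tensorial, and on exact forms it is the Jacobi identity
for the bracket $(f,g)\mapsto(\Lambda df)(g)$. So it says that $\Lambda$ is
Poisson. \epf

Triangular Lie bialgebroids are recovered as well. On any trivial Lie
bialgebroid, a Poisson bivector $\Lambda$ gives a tensor $N=I+\Lambda$ which
satisfies Theorem \ref{class} and has $Q=0$, so Corollary \ref{good} applies.
The hypothesis on $Q$ in Corollary \ref{good}(i) cannot be dropped, however.

\medskip\noindent
\textbf{Example 2.} Let $M$ be a point and let $E$ be the Lie algebra with basis
$x_1,y_1,x_2,y_2$ and nonzero brackets $[x_i,y_i]=y_i$. Give $E^*$ the zero
bracket. Put
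$$\Lambda=x_1\wedge y_1+x_2\wedge y_2,\qquad\alpha=x_1^*+x_2^*,\qquad
v=\Lambda\alpha=y_1+y_2,$$
and take $N_EX=\alpha(X)v$, $N_{E^*}=-{}^tN_E$, $\Omega=0$.

We check Theorem \ref{class}. Conditions 1, 2 and (\ref{e2}) are immediate.
Equation (\ref{e4}) says that $\Lambda$ is Poisson, which is true of a sum of
bivectors on commuting two-dimensional ideals. Equation (\ref{e1}) holds because
$N_E$ has rank one and $\alpha$ kills $[E,E]$, which contains $v$. The left-hand
side of (\ref{e3}) is
$$-\eta(v)\,\Lambda\xi\s\alpha-\xi(v)\,\alpha\s\Lambda\eta
+\la[\xi,\eta]^\Lambda,\Lambda\alpha\ran\,\alpha.$$
The first two terms vanish because $d\alpha=0$. By (\ref{e4}), the last
coefficient is $-\alpha([\Lambda\xi,\Lambda\eta])=0$.

For the contracted bracket on $E$, the $y_i$ are central and
$[x_1,x_2]_{N_E}=y_1-y_2$. The contracted bracket on $E^*$ is
$[\cdot,\cdot]^\Lambda$. Up to sign, it is dual to the cobracket
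$\sigma(X)=\mathrm{ad}_X\Lambda$ formed with the original bracket, so
$\sigma(x_i)=x_i\wedge y_i$ and $\sigma(y_i)=0$. Now
$\sigma([x_1,x_2]_{N_E})=0$, whereas the contracted adjoint action gives
$$x_1\cdot\sigma(x_2)-x_2\cdot\sigma(x_1)=2\,y_1\wedge y_2.$$
Thus $\sigma$ is not a cocycle, and the contracted pair is not a Lie bialgebra.

\section{Concluding remarks}
The definition of a Lie bialgebroid-Nijenhuis structure constrains the torsion
on each summand separately. This is why its classification needs only the
polarization identity (\ref{pol}). Compatibility of the contracted brackets
involves the mixed values of the torsion too, and Theorem \ref{contr} shows that
these are determined by $Q$. The general contraction theorem of \cite{CGM}
becomes true once the hypothesis $\delta q=0$ is added, and no weaker addition
suffices. Its applications to presymplectic-Nijenhuis manifolds,
Poisson-Nijenhuis manifolds and triangular Lie bialgebroids all satisfy this
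hypothesis and remain valid.

\end{document}
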